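\documentclass[a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\GG}{\mathsf{G}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\hK}{\widehat{K}}
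\newcommand{\one}{\mathbf{1}}

\title{Uniform asymptotics for the generating function\\ of the Pearcey process, and optimal rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain asymptotics for the generating function of the Pearcey process, including the constant term, uniformly over all test functions with bounded total variation whose variation takes place far from the origin. The error term is optimal. In particular, the intervals need not be symmetric, and their endpoints may merge at any speed or lie on different scales. This extends a theorem of Charlier and Moreillon. We also prove Charlier's conjecture on the global rigidity of the Pearcey process, in a sharper form: we determine the maximal deviation of the counting function up to a tight random variable, and its almost sure envelope up to and including the $\log\log$ term.
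\end{abstract}

\noindent{\small{\sc AMS Subject Classification (2020)}: 41A60, 60B20, 60G55, 47B35.}

\noindent{\small{\sc Keywords}: Pearcey point process, Generating function asymptotics, Merging singularities, Rigidity.}

\section{Introduction and statement of results}

When the limiting spectral density of a large Hermitian random matrix vanishes like a cube root, the nearby eigenvalues are typically described by the Pearcey process. It was found in Gaussian ensembles with an external source \cite{BH,TW,BK}, is universal for Wigner-type matrices \cite{EKS}, and also governs the cusps of random skew plane partitions \cite{OR}. For $\rho\in\R$, it is the determinantal point process $X$ on $\R$ with kernel
\begin{equation}\label{kernel}
K(x,y)=\frac{B(\mathcal P,\mathcal Q)(x,y)}{x-y},\qquad B(P,Q)(x,y):=P(x)Q''(y)-P'(x)Q'(y)+P''(x)Q(y)-\rho P(x)Q(y),
\end{equation}
where
\[
\mathcal P(x)=\frac1{2\pi}\int_{\R}e^{-\frac{t^4}4-\frac{\rho t^2}2+itx}dt,\qquad \mathcal Q(y)=\frac1{2\pi}\int_\Sigma e^{\frac{t^4}4+\frac{\rho t^2}2+ity}dt,
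\]
and $\Sigma$ consists of the rays from $\pm e^{\pi i/4}\infty$ to $0$ and from $0$ to $\pm e^{3\pi i/4}\infty$. We study the generating function
\[
F[f]:=\E\Big[\exp\sum_{x\in X}f(x)\Big],\qquad f\in\mathcal V_M,
\]
where $\mathcal V_M$ is the set of real, compactly supported functions on $\R$ with total variation at most $M$.

\medskip Let $N(x):=\#(X\cap(-x,x))$ and $\omega:=e^{2\pi i/3}$. Extending the case $m=1$ due to Dai, Xu and Zhang \cite{DXZ}, Charlier and Moreillon \cite[Theorem 1.4]{CM} proved that
\begin{multline}\label{CM}
\log\E\Big[\prod_{j=1}^me^{u_jN(x_j)}\Big]=\sum_{j}\Big(u_j\mu_\rho(x_j)+\frac{u_j^2}{2\pi^2}\log\big(\tfrac92x_j^{4/3}\big)+2\log\big[G(1+\tfrac{u_j}{2\pi i})G(1-\tfrac{u_j}{2\pi i})\big]\Big)\\
+\sum_{j<k}\frac{u_ju_k}{\pi^2}\log\frac{|x_j^{2/3}-\omega x_k^{2/3}|}{|x_j^{2/3}-x_k^{2/3}|}+\bigO(x_1^{-2/3}),\qquad \mu_\rho(x):=\frac{3\sqrt3}{4\pi}x^{\frac43}-\frac{\sqrt3\rho}{2\pi}x^{\frac23},
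\end{multline}
as $x_1\to+\infty$, provided that all ratios $x_{j+1}/x_j$ stay in a compact subset of $(1,+\infty)$. Here $G$ is Barnes' function. They left open the regime of merging endpoints, which they singled out as a missing ingredient for a conjecture of Charlier \cite{Ch} on the maximum of $N-\mu_\rho$. Differential equations for the generating function on general intervals were obtained in \cite{Chouteau}, and the pointwise transition from the Pearcey kernel to the sine kernel was studied in \cite{NV}. We are not aware of later progress on either problem. Our results are the following.
\begin{itemize}
\item Theorems \ref{thm:main}, \ref{thm:explicit} and \ref{thm:global} remove all restrictions on the positions of the endpoints in \eqref{CM}, allow arbitrary test functions of bounded variation, and give the optimal error term.
\item Theorem \ref{thm:rigidity} proves Charlier's conjecture and identifies the next order.
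\end{itemize}

Fix a large constant $x_0=x_0(\rho)$. For $|x|\ge x_0$, let $w(x)$ be the root of $w^3-\rho w=x$ with $\im w>0$, and put
\[
\Theta(x):=\tfrac34w(x)^4-\tfrac\rho2w(x)^2,\qquad \xi(x):=\tfrac1\pi\im\Theta(x).
\]
Then $w(-x)=-\overline{w(x)}$ and $\Theta'=w$. As $x\to+\infty$, $w(x)\sim\omega x^{1/3}$ and $2\xi(x)=\mu_\rho(x)+\bigO(x^{-2/3})$. We extend $\xi$ to an odd increasing diffeomorphism of $\R$. Define also
\[
\Lambda(x,y):=\log\frac{|w(x)-\overline{w(y)}|\,|\xi(x)-\xi(y)|}{|w(x)-w(y)|},\qquad |x|,|y|\ge x_0,
\]
which extends continuously to the diagonal. Let $F_{\sin}$ be the generating function of the sine process, with kernel $\frac{\sin\pi(s-t)}{\pi(s-t)}$. The next three theorems are uniform for $\rho$ in compact subsets of $\R$.

\begin{theorem}\label{thm:main}
Let $M>0$. As $R\to+\infty$, uniformly over all $f\in\mathcal V_M$ that are constant on $(-R,R)$,
\begin{equation}\label{main}
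\log F[f]=\log F_{\sin}[f\circ\xi^{-1}]+\frac1{4\pi^2}\iint\Lambda(x,y)\,df(x)\,df(y)+\bigO(R^{-\frac43}).
\end{equation}
\end{theorem}

Neither the number of jumps of $f$, nor their distances, nor the size of its support enters the error term. When jumps are at a distance comparable to the spacing of the particles, the transition is thus described by a sine kernel determinant, a transcendental object already for two jumps (see \cite{CK} for the Toeplitz analogue). As soon as the jumps are separated on the scale of the spacing, however slowly, the formula becomes explicit.

\begin{theorem}\label{thm:explicit}
Let $m\ge2$, let $x_1<\dots<x_m$ be real, and let $f=\sum_ju_j\one_{(-\infty,x_j)}$ with $u_j\in\R$ and $\sum_ju_j=0$. Put $w_j=w(x_j)$, $R=\min_j|x_j|$ and $d=\min_j(\xi(x_{j+1})-\xi(x_j))$. As $R\to+\infty$, uniformly for $d\ge1$ and bounded $u_1,\dots,u_m$,
\begin{multline}\label{explicit}
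\log F[f]=\sum_j\Big(u_j\xi(x_j)+\frac{u_j^2}{4\pi^2}\log\big(4(\im w_j)^2|3w_j^2-\rho|\big)+\log\big[G(1+\tfrac{u_j}{2\pi i})G(1-\tfrac{u_j}{2\pi i})\big]\Big)\\
+\sum_{j<k}\frac{u_ju_k}{2\pi^2}\log\Big|\frac{w_j-\overline{w_k}}{w_j-w_k}\Big|+\bigO(R^{-\frac43}+d^{-1}).
\end{multline}
\end{theorem}

\begin{remark}
Take the points $\pm x_j$ with weights $\pm u_j$ and expand $w$ and $\xi$. This shows that \eqref{CM} holds with error $o(1)$ whenever $x_1\to+\infty$ and $x_j^{1/3}(x_{j+1}-x_j)\to+\infty$ for all $j$. The error $\bigO(x_1^{-2/3})$ in \eqref{CM} comes only from this expansion.

The exponent $\frac43$ in \eqref{main} and \eqref{explicit} is optimal. Indeed, let $f=u\one_{(-r,r)}$ with $u\neq0$. By \cite[Theorem 1.3]{CM} and \eqref{qgamma} below, both remainders have $r$-derivative $-\frac{2u}{3\sqrt3\pi r}\cos(2\vartheta(r))+\bigO(r^{-5/3})$, with a phase satisfying $|\vartheta'(r)|\asymp r^{1/3}$. They therefore oscillate with amplitude of order $r^{-4/3}$.
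\end{remark}

The next theorem covers endpoints that stay bounded.

\begin{theorem}\label{thm:global}
Let $M>0$.
\begin{itemize}
\item[(a)] Uniformly over all $f\in\mathcal V_M$,
\[
\log F[f]=\int f\,d\xi+\frac1{4\pi^2}\iint\log\frac{1+|\xi(x)|+|\xi(y)|}{1+|\xi(x)-\xi(y)|}\,df(x)\,df(y)+\bigO(1).
\]
\item[(b)] Let $x_*>0$. As $R\to+\infty$, uniformly over $f_0\in\mathcal V_M$ supported in $[-x_*,x_*]$ and $f\in\mathcal V_M$ constant on $(-R,R)$, we have $F[f_0+f]=F[f_0]F[f]\,(1+\bigO(R^{-1/3}))$.
\end{itemize}
\end{theorem}

\paragraph{Global rigidity.} Charlier \cite{Ch} showed that $\limsup_{x\to+\infty}|N(x)-\mu_\rho(x)|/\log x\le\frac{4\sqrt2}{3\pi}$ almost surely, and conjectured that equality holds \cite[Conjecture 3]{Ch}. We prove more.

\begin{theorem}\label{thm:rigidity}
Let $\rho\in\R$ and fix a sign $\pm$. The random variables
\begin{equation}\label{tight}
\sup_{0\le x\le r}\pm\big(N(x)-\mu_\rho(x)\big)-\frac{4\sqrt2}{3\pi}\log r+\frac3{2\sqrt2\,\pi}\log\log r,\qquad r\ge3,
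\end{equation}
form a tight family. Moreover, almost surely,
\begin{equation}\label{as}
\limsup_{x\to+\infty}\frac{\pm(N(x)-\mu_\rho(x))-\frac{4\sqrt2}{3\pi}\log x}{\log\log x}=-\frac1{2\sqrt2\,\pi}.
\end{equation}
\end{theorem}

In particular, almost surely $|N(x)-\mu_\rho(x)|<\frac{4\sqrt2}{3\pi}\log x$ for all large $x$, and the constant cannot be lowered. The second half of the conjecture concerns the points themselves.

\begin{corollary}
Let $\zeta_1<\zeta_2<\dots$ be the absolute values of the points of $X$. Almost surely, for both signs,
\[
\limsup_{k\to\infty}\frac{\pm(k-\mu_\rho(\zeta_k))-\frac{\sqrt2}\pi\log k}{\log\log k}=-\frac1{2\sqrt2\,\pi}.
\]
\end{corollary}
\begin{proof}
For large $x$, $N-\mu_\rho$ decreases between consecutive $\zeta_k$ and jumps by $1$ at each of them. Also, $\log k=\frac43\log\zeta_k+\bigO(1)$ by \eqref{as}. The claim now follows from \eqref{as}.
\end{proof}

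Leading order results of this type are known for the sine process \cite{HP} and for unitary invariant ensembles \cite{CFLW}. For circular ensembles, tightness was proved in \cite{CMN} and convergence in law in \cite{PZ}. These results do not apply here, because $K$ is not Hermitian and $N$ adds up the fluctuations of two half-lines. The gap between the $\log\log$ terms in \eqref{tight} and \eqref{as} parallels the one found by Hu and Shi \cite{HS} for branching random walks. We expect \eqref{tight} to converge in law, but do not prove this. Nor do we consider complex $f$, or the bounds on derivatives in $u_j$ that are also given in \cite{CM}.

\paragraph{Outline.} Instead of the steepest descent analysis of \cite{DXZ,CM}, we use operator methods, in the tradition of \cite{BW,BE}. In Section \ref{sec:kernel} we write the unfolded Pearcey kernel as the sine kernel plus a smooth modulated correction. Section \ref{sec:sine} contains the required estimates for the sine process. In Section \ref{sec:det} we show that the correction contributes a determinant of Cauchy operators, which can be evaluated exactly. In Section \ref{sec:cue} we prove a comparison inequality for determinantal processes that allows a non-Hermitian kernel, and we control the maximum for two independent unitary matrices by viewing their counting function as a conditional expectation of a Gaussian field. The theorems are proved in Section \ref{sec:proofs}.

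\section{Asymptotic analysis of the kernel}\label{sec:kernel}

Throughout, $\epsilon,\epsilon'\in\{+,-\}$, and $C,c$ are positive constants that may depend on $M$ and $\rho$. Let $\varphi(v;x)=xv-\frac{v^4}4+\frac{\rho v^2}2$, so that $w(x)$ is a saddle point and $\Theta(x)=\varphi(w(x);x)$. Define
\[
P_+(x)=\frac1{\sqrt{2\pi}}\int_{-\operatorname{sgn}(x)\infty}^{i\infty}e^{\varphi(v;x)}dv\quad(|x|\ge x_0),\qquad Q_+(z)=\frac i{\sqrt{2\pi}}\int_{e^{3\pi i/4}\infty}^{e^{\pi i/4}\infty}e^{-\varphi(v;z)}dv\quad(z\in\mathbb C),
\]
and $P_-=\overline{P_+}$, $Q_-(z)=\overline{Q_+(\bar z)}$. Then
\[
\mathcal P=\frac{P_+-P_-}{i\sqrt{2\pi}},\qquad\mathcal Q=\frac{Q_++Q_-}{\sqrt{2\pi}},\qquad P_\epsilon'''-\rho P_\epsilon'=xP_\epsilon,\qquad Q_\epsilon'''-\rho Q_\epsilon'=-xQ_\epsilon.
\]
Let $\nu_+=\sqrt{w'}$ with $\im\nu_+>0$, let $w_+=w$ and $\Theta_+=\Theta$, and let $\nu_-,w_-,\Theta_-$ be their conjugates. The steepest descent paths for $P_+$ and $Q_+$ pass through the single saddle $w$. The saddle point method gives the classical expansions (cf.\ \cite[Section 8]{BK})
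\begin{equation}\label{saddle}
P_\epsilon^{(j)}=w_\epsilon^j\nu_\epsilon e^{\Theta_\epsilon}\big(1+\bigO(|x|^{-\frac43})\big),\qquad Q_\epsilon^{(j)}=(-w_\epsilon)^j\nu_\epsilon e^{-\Theta_\epsilon}\big(1+\bigO(|x|^{-\frac43})\big).
\end{equation}
They hold in sectors around both half-lines, so by Cauchy's estimates the error terms are stable under $x\partial_x$.

Let $\theta_0$ be a smooth extension of $\re\Theta$ to $\R$. The unfolded process $\xi(X)$ has the smooth correlation kernel
\[
\hK(s,t):=e^{\theta_0(y)-\theta_0(x)}\frac{K(x,y)}{\sqrt{\xi'(x)\xi'(y)}},\qquad s=\xi(x),\quad t=\xi(y).
\]
From now on we regard $f$, $w_\epsilon$ and $\Lambda$ as functions of the unfolded variables. We put $\sigma_\epsilon:=\nu_\epsilon/\sqrt{\xi'}$, so that $\sigma_\epsilon(t)^2=dw_\epsilon/dt$, and $\ee(t):=e^{\pi it}$, $t_0:=\xi(x_0)$.

\begin{lemma}\label{lem:kernel}
For $|s|,|t|\ge t_0$,
\begin{equation}\label{decomp}
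\hK(s,t)=\frac{\sin\pi(s-t)}{\pi(s-t)}+\sum_{\epsilon,\epsilon'}\ee(s)^\epsilon\big(A^0_{\epsilon\epsilon'}+A^1_{\epsilon\epsilon'}\big)(s,t)\,\ee(t)^{-\epsilon'},
\end{equation}
where
\[
A^0_{\epsilon\epsilon'}(s,t)=\frac\epsilon{2\pi i}\Big(\frac{\sigma_\epsilon(s)\sigma_{\epsilon'}(t)}{w_\epsilon(s)-w_{\epsilon'}(t)}-\frac{\delta_{\epsilon\epsilon'}}{s-t}\Big).
\]
The kernels $A^0,A^1$ are smooth. With $t_\wedge=\min(|s|,|t|)$ and $t_\vee=\max(|s|,|t|)$, they satisfy
\begin{equation}\label{symbol}
\big|(s\partial_s)^j(t\partial_t)^lA^p_{\epsilon\epsilon'}(s,t)\big|\le C_{j,l}\,|st|^{-\frac12}(t_\wedge/t_\vee)^{\frac18}\,t_\wedge^{-p},\qquad p=0,1,\quad j,l\ge0.
\end{equation}
For $s$ in a bounded set and all $t$, $|\hK(s,t)|+|\hK(t,s)|\le C(1+|t|)^{-5/8}$.
\end{lemma}
\begin{proof}
If $v^3-\rho v=x$ and $v'^3-\rho v'=y$, then $v^2+vv'+v'^2-\rho=\frac{x-y}{v-v'}$. Hence \eqref{saddle} gives
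\[
B(P_\epsilon,Q_{\epsilon'})(x,y)=\nu_\epsilon(x)\nu_{\epsilon'}(y)e^{\Theta_\epsilon(x)-\Theta_{\epsilon'}(y)}\Big(\frac{x-y}{w_\epsilon(x)-w_{\epsilon'}(y)}+\mathcal E_{\epsilon\epsilon'}(x,y)\Big),
\]
where $\mathcal E_{\epsilon\epsilon'}$ and all its derivatives with respect to $x\partial_x$, $y\partial_y$ are $\bigO(\max(|x|,|y|)^{2/3}\min(|x|,|y|)^{-4/3})$. By the differential equations, $B(P_\epsilon,Q_{\epsilon'})(x,x)$ is constant on each half-line. Letting $|x|\to\infty$ gives
\begin{equation}\label{wronskian}
B(P_\epsilon,Q_{\epsilon'})(x,x)=\delta_{\epsilon\epsilon'},
\end{equation}
that is, $\mathcal E_{\epsilon\epsilon'}(x,x)=0$. So $\mathcal E_{\epsilon\epsilon'}/(x-y)$ is smooth, and satisfies the same bounds with the exponent $2/3$ replaced by $-1/3$. Since $K=\frac1{2\pi i}\sum\epsilon B(P_\epsilon,Q_{\epsilon'})/(x-y)$, $|w|\asymp|t|^{1/4}$ and $|\sigma_\epsilon|\asymp|t|^{-3/8}$, we obtain \eqref{decomp}, and \eqref{symbol} for $p=1$.

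For $p=0$, note that $|w_\epsilon(s)-w_{\epsilon'}(t)|\ge ct_\vee^{1/4}$ unless $\epsilon=\epsilon'$ and $s/t\in[\frac12,2]$. In the latter region the pole cancels, and \eqref{symbol} follows by rescaling. The last assertion follows from \eqref{kernel} and \eqref{saddle}.
\end{proof}

The next lemma will let us subtract a constant from $f$. Slowly varying cutoffs of this kind come from the theory of number rigidity \cite{GP,Bufetov}. Fix a smooth nonincreasing $\chi$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,+\infty)$, and let $\chi_L(t):=\chi(L^{-1}\log|t|)$.

\begin{lemma}\label{lem:cutoff}
For both $\xi(X)$ and the sine process, $\sum_t\chi_L(t)-\int\chi_L\to0$ in $L^2(\Pb)$ as $L\to+\infty$, the sum being over the points of the process.
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{reproducing}
\int_\R K(x,z)K(z,x)\,dz=K(x,x).
\end{equation}
Continue $w,\nu_+,\Theta$ analytically through the lower half-plane, where $\arg w$ runs asymptotically through $[\frac\pi3,\frac{2\pi}3]$. No Stokes line for $Q_+$ is met, so its expansion \eqref{saddle} holds in the closed lower half-plane. There we also have $\mathcal P^{(j)}=\bigO(w^j\nu_+e^\Theta)$. To see this, integrate along the vertical line through $w$ and use
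\[
\re[\varphi(w+i\tau;z)-\varphi(w;z)]=-\tau^2\big(\im w+\tfrac\tau2\big)^2+\frac{\tau^2\im z}{2\im w}.
\]
Write $K(x,z)=K_+(x,z)+K_-(x,z)$ with $K_\pm=B(\mathcal P,Q_\pm)/(\sqrt{2\pi}(x-z))$. Then $K_\pm(x,z)K(z,x)=\bigO(|z|^{-4/3})$ for $\mp\im z\ge0$. By \eqref{wronskian}, $K_+(x,z)\sim\frac1{2\pi i(x-z)}$ as $z\to x$. Indent the contour above $x$, and close it upwards for $K_-$ and downwards for $K_+$. The only residue gives \eqref{reproducing}.

By \eqref{reproducing}, the variance equals $\frac12\iint(\chi_L(s)-\chi_L(t))^2\hK(s,t)\hK(t,s)\,ds\,dt$. By Lemma \ref{lem:kernel}, the region $t_\wedge\le t_0$ contributes $o(1)$. In the variables $\log|s|,\log|t|$, the rest is at most
\[
C\iint\big(\chi(a/L)-\chi(b/L)\big)^2\Big(\frac1{\sinh^2\frac{a-b}2}+e^{-\frac{|a-b|}4}\Big)da\,db=\bigO(L^{-1}).
\]
The same bound holds for the sine process. Finally, $\chi_L$ is an average of indicators of intervals $(-t,t)$ with $t\ge e^L$, and $\E N(x)=\mu_\rho(x)+o(1)=2\xi(x)+o(1)$ by \cite[Corollary 2.4]{DXZ}. So the mean tends to $0$.
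\end{proof}

\section{Resolvents and differential identity for the sine process}\label{sec:sine}

Let $D=-i\frac d{dt}$ on $L^2(\R)$, and consider the orthogonal projections
\[
S=\one_{|D|<\pi},\qquad S_\pm=\one_{\pm D>\pi},\qquad\Pi_\pm=\one_{\pm D>0}.
\]
Let $f\in\mathcal V_M$ and $g=e^f-1$, so that $F_{\sin}[f]=\det(1+gS)$.

\subsection{Resolvents}
For an orthogonal projection $P$, the operator $1+Pg=(1-P)+Pe^f$ is block triangular, and $Pe^fP\ge e^{-M}P$. Hence $\GG_P:=g(1+Pg)^{-1}=(1+gP)^{-1}g$ is self-adjoint, $\|\GG_P\|\le C$, and $\GG_P-\GG_{P'}=\GG_P(P'-P)\GG_{P'}$. Put $\GG:=\GG_S$ and $\GG_\epsilon:=\GG_{\Pi_{-\epsilon}}$. Since $\ee^\epsilon\Pi_{-\epsilon}\ee^{-\epsilon}=S+S_{-\epsilon}$, we have $\GG\ee^\epsilon=\ee^\epsilon\GG_\epsilon+\GG S_{-\epsilon}\ee^\epsilon\GG_\epsilon$. Using this twice gives
\begin{equation}\label{resolvent}
\langle\GG\ee^\epsilon\phi,\ee^{\epsilon'}\psi\rangle=\langle\ee^\epsilon\GG_\epsilon\phi,\ee^{\epsilon'}\psi\rangle+\langle\rr,\ee^{\epsilon'}\GG_{\epsilon'}\psi\rangle+\langle\GG\rr,\rr'\rangle,\qquad\rr:=S_{-\epsilon}\ee^\epsilon\GG_\epsilon\phi,\quad\rr':=S_{-\epsilon'}\ee^{\epsilon'}\GG_{\epsilon'}\psi.
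\end{equation}

The operators $\GG_\epsilon$ are explicit. Let $a:=\exp(\Pi_+f)=\exp\frac12(f+i\tilde f)$, where $\tilde f=\frac1\pi\log|\cdot|*df$. Then $|a|^2=e^f$, and $a^{\pm1}-1$ belong to the Hardy spaces $H^2\cap H^\infty$ of the upper half-plane. Put $T\phi:=\Pi_-(a\phi)+\Pi_+(\phi/\bar a)$. We have $\bar aT\phi-\phi\in\ran\Pi_-$ and $\phi-a^{-1}T\phi\in\ran\Pi_+$, and it follows that
\begin{equation}\label{WH}
\GG_-\phi=(\bar a-a^{-1})T\phi,\qquad\phi+\Pi_-\GG_-\phi=\bar aT\phi,\qquad\GG_+\phi=\overline{\GG_-\bar\phi}.
\end{equation}

Fix a real even Schwartz function $\kappa$ with $\int\kappa=1$ and spectrum (that is, Fourier support) in $[-1,1]$. For bounded $b$, let
\[
b^\sharp:=b-\kappa*b=-\frac12\int\kappa(h)\,\Delta_h^2b\,dh,\qquad\Delta_hb:=b(\cdot+h)-b,\quad\Delta_h^2b:=\Delta_hb+\Delta_{-h}b.
\]
We claim that
\begin{equation}\label{sharp}
\|b^\sharp\|_{L^1}+\|b^\sharp\|_{L^\infty}\le C\qquad\text{for }b=a^j\bar a^l,\quad|j|+|l|\le2.
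\end{equation}
Indeed, $b=e^U$, where $\re U$ is bounded and $U$ is the convolution of $df$ with a combination of $\one_{(0,\infty)}$ and $\log|\cdot|$. By scaling and Minkowski's inequality, $\|\Delta_hU\|_{L^2}^2+\|\Delta_h^2U\|_{L^1}\le C|h|$. Since $|\Delta_h^2b|\le C(|\Delta_h^2U|+|\Delta_hU|^2+|\Delta_{-h}U|^2)$, \eqref{sharp} follows.

\begin{lemma}\label{lem:chiral}
Let $[\phi]:=(\|\phi\|\,\|\phi'\|)^{1/2}$, with $L^2$ norms. If $\phi,\psi\in L^2$ have spectrum in $[-1,1]$, then
\[
\big|\langle\GG\ee^\epsilon\phi,\ee^{\epsilon'}\psi\rangle-\delta_{\epsilon\epsilon'}\langle\GG_\epsilon\phi,\psi\rangle\big|\le C[\phi][\psi].
\]
\end{lemma}
\begin{proof}
Multiplication by $a$ raises frequencies, and multiplication by $1/\bar a$ lowers them. Therefore $\|\one_{|D|>k}T\phi\|\le C\|\one_{|D|>k}\phi\|$ for all $k\ge0$. Hence $T\phi$ has spectrum in $[-1,1]$, and $\|T\phi\|_{L^\infty}\le C[T\phi]\le C[\phi]$. By \eqref{WH} and \eqref{sharp},
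\[
\|\one_{|D|>2\pi}\GG_-\phi\|\le\|(\bar a-a^{-1})^\sharp\,T\phi\|\le C[\phi],
\]
and likewise for $\GG_+$. So $\|\rr\|\le C[\phi]$ and $\|\rr'\|\le C[\psi]$ in \eqref{resolvent}. If $\epsilon=\epsilon'$, the middle term of \eqref{resolvent} is $\langle\rr,\rr'\rangle$, and we are done.

If $\epsilon=+$ and $\epsilon'=-$, then $S_-\ee^{-1}=\ee^{-1}\Pi_-$. By \eqref{WH}, the first two terms of \eqref{resolvent} add up to
\[
\langle\ee^2\GG_+\phi,\psi+\Pi_-\GG_-\psi\rangle=\int\ee^2\,(a^2-a/\bar a)\,\overline{T\bar\phi\cdot T\psi}\,dt.
\]
As $3<2\pi$, we may replace $a^2-a/\bar a$ by $(a^2-a/\bar a)^\sharp$. The integral is then $\bigO([\phi][\psi])$ by \eqref{sharp}. The remaining case follows since $\GG$ is self-adjoint.
\end{proof}

\subsection{Differential identity}
Put $\beta:=\bar a/a=e^{-i\tilde f}$, and
\[
\HH:=S_+\beta S_-=S_+\beta^\sharp S_-,\qquad\hh:=S_+\ee^{-1}(\beta-1)=S_+\ee^{-1}\beta^\sharp.
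\]
The next lemma is a differential form of the Wiener--Hopf version \cite{BC} of the Borodin--Okounkov formula. We prove it directly, since $f$ may have jumps.

\begin{lemma}\label{lem:diff}
We have $\|\HH\|\le1-c$. With $\ell(r):=\log F_{\sin}[f(\cdot/r)]-r\int f$ and $q[f]:=\langle(1-\HH\HH^*)^{-1}\hh,\hh\rangle$, we have $r\ell'(r)=q[f(\cdot/r)]$.
\end{lemma}
\begin{proof}
By scaling we may take $r=1$. We have $F_{\sin}[f(\cdot/r)]=\det(1+g\one_{|D|<\pi r})$, and the $r$-derivative of the kernel of $\one_{|D|<\pi r}$ at $r=1$ is $\cos\pi(s-t)$. Hence $\ell'(1)+\int f=\langle\GG\ee^{-1},\ee^{-1}\rangle$; only the values of $\ee^{-1}$ on the support of $f$ matter here.

One checks that $u:=\bar a-a^{-1}$ solves $(1+g\Pi_+)u=g$, with $\Pi_+u=1-e^{-\Pi_+f}$. Comparing the $z^{-1}$ terms of the Cauchy transforms at infinity gives $\int u=\int f$. So \eqref{resolvent} yields $\ell'(1)=\langle(1+\GG)\rr,\rr\rangle$ with $\rr=S_+\ee^{-1}u$.

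Let $y_0:=e^f(1+Sg)^{-1}\rr$. Then $Sy_0=0$, $(1-S)e^{-f}y_0=\rr$ and $(1-S)(1+\GG)\rr=y_0$. Therefore
\[
\ell'(1)=\sup_{y\in\ran(1-S)}\Big(2\re\langle\rr,y\rangle-\int e^{-f}|y|^2\Big).
\]
Each such $y$ is uniquely of the form $az_++\bar az_-$ with $z_\pm\in\ran S_\pm$. In these variables
\[
\langle\rr,y\rangle=\langle\ee^{-1}(\bar a^2-\beta),z_+\rangle=-\langle\hh,z_+\rangle,\qquad\int e^{-f}|y|^2=\|z_+\|^2+\|z_-\|^2+2\re\langle\HH z_-,z_+\rangle.
\]
Since $az_+\perp\bar az_-$, the last quantity is at least $e^{-2M}(\|z_+\|^2+\|z_-\|^2)$, so $\|\HH\|\le1-e^{-2M}$. Maximizing over $z_-$ and then over $z_+$ gives $\ell'(1)=q[f]$.
\end{proof}

\subsection{Uniform asymptotics}
We use two classical facts about $\ell(r)$ for a fixed $f$, as $r\to+\infty$. If $f\in C_c^\infty$, the Kac--Akhiezer theorem \cite[Chapter 10]{BS} states that $\ell(r)\to-\frac1{4\pi^2}\iint\log|s-t|\,df(s)\,df(t)$. If $f$ is a step function, the theorem of Basor and Widom \cite{BW} (see also \cite{ChSine}) states that \eqref{BW} below holds for $f(\cdot/r)$ with an error $o(1)$. For step functions, part (a) of the next proposition is the analogue of a theorem of Fahs \cite{Fahs} on Toeplitz determinants; see also \cite{BD}.

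\begin{proposition}\label{prop:sine}
(a) Uniformly for $f\in\mathcal V_M$,
\[
\log F_{\sin}[f]=\int f-\frac1{4\pi^2}\iint\log(1+|s-t|)\,df(s)\,df(t)+\bigO(1).
\]
(b) Let $f=\sum_{j=1}^mu_j\one_{(-\infty,t_j)}$ with $\sum u_j=0$ and $d=\min_{j\ne k}|t_j-t_k|\ge1$. Uniformly for bounded $u_j$,
\begin{equation}\label{BW}
\log F_{\sin}[f]=\sum_j\Big(u_jt_j+\log\big[G(1+\tfrac{u_j}{2\pi i})G(1-\tfrac{u_j}{2\pi i})\big]\Big)-\sum_{j<k}\frac{u_ju_k}{2\pi^2}\log(2\pi|t_j-t_k|)+\bigO(d^{-1}).
\end{equation}
\end{proposition}
\begin{proof}
(a) Let $f_1$ be the convolution of $f$ with a fixed smooth, compactly supported probability density. Then $\|f-f_1\|_{L^1}+\|f_1'\|_{L^2}\le C$. Along the segment $f_\theta$ from $f_1$ to $f$,
\[
|\partial_\theta\log F_{\sin}[f_\theta]|=\big|\Tr\big[(Se^{f_\theta}S)^{-1}S(f-f_1)e^{f_\theta}S\big]\big|\le C,
\]
since the trace norm of $SbS$ is at most $\|b\|_{L^1}$. So we may replace $f$ by $f_1$. For smooth functions, $\|\hh\|\le\|\beta'\|=\|f'\|$, and therefore $0\le q[f_1(\cdot/r)]\le C/r$. By Lemma \ref{lem:diff}, $\ell(1)=\ell(\infty)+\bigO(1)$ for $f_1$. The Kac--Akhiezer theorem concludes the proof, because mollifying $\log|s-t|$ in both variables gives $\log(1+|s-t|)+\bigO(1)$.

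(b) Here $\beta=\prod_j\beta_j$ with $\beta_j=|t-t_j|^{iu_j/\pi}$. Let $c_j=\prod_{k\ne j}\beta_k(t_j)$, so that $|c_j|=1$. The function $\beta-c_j\beta_j$ is $\bigO(|t-t_j|/d)$ everywhere, and its second derivative is $\bigO(d^{-1}|t-t_j|^{-1})$ for $|t-t_j|\le3d/4$. The definition of $b^\sharp$ thus gives
\[
|\beta_j^\sharp|\le\frac C{(1+|t-t_j|)^2},\qquad|\beta^\sharp|\le\sum_j\frac C{(1+|t-t_j|)^2},\qquad|(\beta-c_j\beta_j)^\sharp|\le\frac{Cd^{-1}}{1+|t-t_j|}\quad\text{for }|t-t_j|\le\tfrac d2.
\]
Hence $\beta^\sharp=\sum c_j\beta_j^\sharp+\bigO(d^{-1})$ in $L^2\cap L^\infty$. With $\HH_j=S_+\beta_j^\sharp S_-$ and $\hh_j=S_+\ee^{-1}\beta_j^\sharp$, we get $\HH=\sum c_j\HH_j+\bigO(d^{-1})$ and $\hh=\sum c_j\hh_j+\bigO(d^{-1})$ in norm.

Restricting $\beta_j^\sharp$ to $|t-t_j|\le d/3$ changes it by $\bigO(d^{-3/2})$ in $L^2\cap L^\infty$, and the kernels of $S_\pm$ are $\bigO(|s-t|^{-1})$ off the diagonal. Consequently, for $j\ne k$, each of $\HH_j^*\HH_k$, $\HH_j\HH_k^*$, $\HH_j^*\hh_k$ and $\langle\hh_j,\hh_k\rangle$ is $\bigO(d^{-1})$. In particular $\|\HH_j\|^2\le\|\HH\|\|\HH_j\|+C/d$. Since $\|\HH_j\|$ depends only on $u_j$, letting $d\to\infty$ shows that $\|\HH_j\|\le1-c$.

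Let $z_j:=(1-\HH_j\HH_j^*)^{-1}\hh_j=\hh_j+\HH_j\HH_j^*z_j$. The above estimates give $(1-\HH\HH^*)\sum c_jz_j=\hh+\bigO(d^{-1})$, and then $q[f]=\gamma+\bigO(d^{-1})$ with $\gamma=\sum_j\langle z_j,\hh_j\rangle$. By translation invariance, $\gamma$ does not depend on the $t_j$. Thus
\begin{equation}\label{qgamma}
r\ell'(r)=\gamma+\bigO\big((rd)^{-1}\big),\qquad r\ge1,
\end{equation}
and $\ell(1)=\lim_{r\to\infty}(\ell(r)-\gamma\log r)+\bigO(d^{-1})$. The theorem of Basor and Widom identifies $\gamma$ and the limit.
\end{proof}

\section{Comparison with the sine determinant}\label{sec:det}

In this section we prove Theorem \ref{thm:main} for functions that vanish near the origin. We write $\|\cdot\|_1$ for the trace norm.

\begin{proposition}\label{prop:det}
There exists $n_1=n_1(M)$ with the following property. Let $n'>n\ge n_1$, and let $f\in\mathcal V_M$ be supported in $J=\{n\le|t|\le n'\}$. Then, uniformly in $n'$ and $f$,
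\[
\log F[f]=\log F_{\sin}[f]+\frac1{4\pi^2}\iint\Lambda\,df\,df+\bigO(n^{-1}),\qquad\|(1+g\hK)^{-1}\|_{L^2(J)\to L^2(J)}\le C.
\]
\end{proposition}

We may assume that $f$ is smooth and supported in the interior of $J$. Indeed, any $f$ as above is a bounded a.e.\ limit of such functions $f_k\in\mathcal V_M$, with $df_k\to df$ weakly. Since $\Lambda$ is continuous and $\hK$, $S$ are trace class on $L^2(J)$, both statements pass to the limit.

Define $V^*:L^2(\R)^2\to L^2(\R)$ by $V^*(\phi_+,\phi_-)=\ee\phi_++\ee^{-1}\phi_-$. Put $A=A^0+A^1$ and $\GG_0=\operatorname{diag}(\GG_+,\GG_-)$. By \eqref{decomp}, $\hK=S+V^*AV$ on $L^2(J)$, so
\begin{equation}\label{factor}
1+g\hK=(1+gS)(1+\GG V^*AV).
\end{equation}
The idea is to replace $V\GG V^*$ by $\GG_0$, using Lemma \ref{lem:chiral}.

\subsection{Factorization of $A$}
Consider the intervals $I=\pm[2^{k-1},2^{k+1}]$ with $2^{k+1}>n$. Choose smooth functions $\chi_I$ supported in $I$, with $\sum_I\chi_I=1$ on $\{|t|\ge n\}$ and $|\chi_I|+|I||\chi_I'|\le C$. For $\alpha=(I,j,\epsilon)$ with $j\in\mathbb Z$, let $\phi_\alpha\in L^2(\R)^2$ have $\epsilon$-component
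\[
(1+|j|)^{-3}|I|^{-\frac12}\chi_I(t)\,e^{\pi ijt/|I|}
\]
and other component $0$. Let $W:\ell^2\to L^2(\R)^2$ map the basis vector indexed by $\alpha$ to $\phi_\alpha$. Then
\begin{equation}\label{W}
\|W\|\le C,\qquad\sum_\alpha\|\phi_\alpha'\|\le Cn^{-1},\qquad\sum_\alpha[\phi_\alpha]\le Cn^{-\frac12},
\end{equation}
and $\one_JW$ is trace class.

Multiply $A^p$ by a smooth cutoff equal to $1$ on $I\times I'$, and expand it in a double Fourier series with periods $2|I|$ and $2|I'|$. By \eqref{symbol}, we obtain $A^p=W\mathsf A^pW^*$ on $L^2(J)^2$, with matrices satisfying
\[
|\mathsf A^p_{\alpha\alpha'}|\le C\,2^{-|k-k'|/8}\,2^{-p\min(k,k')}(1+|j|)^{-2}(1+|j'|)^{-2}.
\]
By Schur's test $\|\mathsf A^0\|\le C$, and summing the entries gives $\|\mathsf A^1\|_1\le C/n$.

Let $\Delta:=V\GG V^*-\GG_0$ and $P:=\one_{|D|\le1}$. Write $\Delta=P\Delta P+(1-P)\Delta+P\Delta(1-P)$. By \eqref{W}, $\|(1-P)W\|_1\le\sum\|\phi_\alpha'\|\le C/n$. By Lemma \ref{lem:chiral}, $\|W^*P\Delta PW\|_1\le C(\sum[\phi_\alpha])^2\le C/n$. Hence the operators
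\[
Z:=1+W^*V\GG V^*W(\mathsf A^0+\mathsf A^1),\qquad Z_0:=1+W^*\GG_0W\mathsf A^0
\]
satisfy
\begin{equation}\label{ZZ0}
\|Z-Z_0\|_1\le C/n,\qquad\det Z=F[f]/F_{\sin}[f].
\end{equation}
The second relation follows from \eqref{factor} and cyclicity, since $\GG=\one_J\GG\one_J$.

\subsection{The model determinant}
\begin{lemma}\label{lem:model}
We have $\|Z_0^{-1}\|\le C$ and $\log\det Z_0=\frac1{4\pi^2}\iint\Lambda\,df\,df$.
\end{lemma}
\begin{proof}
On $L^2(J)^2$, let $\Pi$ be the compression of $\operatorname{diag}(\Pi_-,\Pi_+)$, and let $\mathcal C:=\Pi+A^0$. Then $\|\mathcal C\|\le C$ and $1+g\mathcal C=(1+g\Pi)(1+\GG_0A^0)$. Therefore
\begin{equation}\label{Z0}
\det Z_0=\det\big((1+g\Pi)^{-1}(1+g\mathcal C)\big),\qquad Z_0^{-1}=1-W^*(1+g\mathcal C)^{-1}gW\mathsf A^0,
\end{equation}
the latter provided that $1+g\mathcal C$ is invertible.

The operator $\Pi_{-\epsilon}$ equals $\frac12$ plus the principal value operator with kernel $\frac\epsilon{2\pi i(s-t)}$. So $\mathcal C-\frac12$ has the kernel $\frac\epsilon{2\pi i}\frac{\sigma_\epsilon(s)\sigma_{\epsilon'}(t)}{w_\epsilon(s)-w_{\epsilon'}(t)}$. Let $\Gamma=w_+(J)\cup w_-(J)$, oriented by decreasing $t$ on $w_+(J)$ and by increasing $t$ on $w_-(J)$. Let $\CC u(z)=\frac1{2\pi i}\int_\Gamma\frac{u(\zeta)d\zeta}{\zeta-z}$, with boundary values $\CC_\pm u$. The unitary map $L^2(J)^2\to L^2(\Gamma,|d\zeta|)$ given by $u(w_\epsilon(t))=\epsilon\phi_\epsilon(t)/\sigma_\epsilon(t)$ transforms $\mathcal C$ into $\CC_+$. We view $f$ as a function on $\Gamma$.

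For $\theta\in[0,1]$, put $g_\theta=e^{\theta f}-1$ and $\lambda=\exp(\theta\CC f)$, so that $\lambda_+=e^{\theta f}\lambda_-$. For smooth compactly supported data, the equation $(1+g_\theta\CC_+)u=\phi$ is equivalent to the jump relation $(\lambda\CC u)_+-(\lambda\CC u)_-=\lambda_-\phi$, that is, to $\CC u=\lambda^{-1}\CC(\lambda_-\phi)$. By density,
\begin{equation}\label{inverse}
\CC_+(1+g_\theta\CC_+)^{-1}=\lambda_+^{-1}\CC_+\lambda_-,\qquad(1+g_\theta\CC_+)^{-1}=1-g_\theta\lambda_+^{-1}\CC_+\lambda_-.
\end{equation}
Since $f$ is real, $\log|\lambda(z)|=-\frac\theta{2\pi}\int_\Gamma\arg(\zeta-z)\,df(\zeta)$. The four arcs of $\Gamma$ lie on the (possibly degenerate) hyperbola $3(\re\zeta)^2-(\im\zeta)^2=\rho$, so the argument varies by at most $2\pi$ on each of them. Thus $|\lambda|^{\pm1}\le C$, and \eqref{Z0} gives $\|Z_0^{-1}\|\le C$.

Replace $f$ by $\theta f$ in \eqref{Z0} and differentiate:
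\begin{equation}\label{dtheta}
\partial_\theta\log\det Z_0=\Tr\Big(fe^{\theta f}\big[\mathcal C(1+g_\theta\mathcal C)^{-1}-\Pi(1+g_\theta\Pi)^{-1}\big]\Big).
\end{equation}
By \eqref{inverse}, $fe^{\theta f}\CC_+(1+g_\theta\CC_+)^{-1}=f\lambda_-^{-1}\CC_+\lambda_-$. This differs from $f\CC_+$ by the operator with smooth kernel $\frac{f(z)}{2\pi i}\frac{\lambda_-(\zeta)/\lambda_-(z)-1}{\zeta-z}d\zeta$. Its trace is
\[
\frac\theta{2\pi i}\int_\Gamma f\,(\CC_-f)'\,dz=-\frac\theta{2\pi^2}\iint\log\frac{|w(s)-w(t)|}{|w(s)-\overline{w(t)}|}\,df(s)\,df(t).
\]
Here we integrated by parts in both variables, and used $\int f\,df=0$ and the symmetry of $\Gamma$ under conjugation. The same computation applies to $\Pi$, whose two entries are the operators $\CC_+$ of $J$ with its two orientations. It gives $-\frac\theta{2\pi^2}\iint\log|s-t|\,df\,df$. Finally $\Tr(fA^0)=0$, because $A^0_{\epsilon\epsilon}$ is antisymmetric. So \eqref{dtheta} equals $\frac\theta{2\pi^2}\iint\Lambda\,df\,df$, and we integrate over $\theta\in[0,1]$.
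\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:det}]
By \eqref{ZZ0} and Lemma \ref{lem:model}, $\det Z=\det Z_0\,\det(1+Z_0^{-1}(Z-Z_0))=\det Z_0\,(1+\bigO(n^{-1}))$, and $\|Z^{-1}\|\le C$ for large $n$. The bound on $(1+g\hK)^{-1}$ then follows from \eqref{factor} and the identity $(1+YY')^{-1}=1-Y(1+Y'Y)^{-1}Y'$.
\end{proof}

\section{Comparison with the circular unitary ensemble}\label{sec:cue}

\subsection{A comparison inequality}
Trace norms have been used to compare the numbers of points of determinantal processes with Hermitian kernels, see e.g.\ \cite{CT}. We need a bound that applies to rare events and allows one kernel to be non-Hermitian.

\begin{lemma}\label{lem:fock}
Let $\Pb_0$ and $\Pb_1$ be determinantal processes on a bounded set $\Omega\subset\R$, with trace class kernels $K_0$ and $K_0+E$, where $K_0$ is Hermitian and $0\le K_0\le1$. Let $\Phi$ be a measurable function of the configuration that changes by at most $\pi$ when one point is added. Then, for all $y\in\R$,
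\[
\big|\Pb_1(\Phi\ge y)-\Pb_0(\Phi\ge y)\big|\le\sum_{j\ge1}\frac{(4\|E\|_1)^j}{j!}\,\Pb_0(\Phi\ge y-2\pi j).
\]
\end{lemma}
\begin{proof}
We work on the fermionic Fock space over $L^2(\Omega)$, with creation and annihilation operators $\mathsf c^*(\phi)$, $\mathsf c(\phi)$ of norm $\|\phi\|$. Bounded functions of the configuration act by multiplication. For an operator $g$ with $\|1+g\|\le1$, let $\Gamma_g=\bigoplus_k(1+g)^{\otimes k}$. Say that a functional $\varpi=\Tr(\varrho\,\cdot)$, with $\varrho$ trace class, \emph{represents} $K'$ if $\varpi(\Gamma_g)=\det(1+gK')$ for all such $g$. The quasi-free state $\varpi_0$ with symbol $K_0$ is positive and represents $K_0$, see e.g.\ \cite{Gottlieb}.

For unit vectors $\phi,\psi$, put $\partial Y:=\{\mathsf c(\psi),[Y,\mathsf c^*(\phi)]\}$, where the braces denote the anticommutator. The relations $\Gamma_g\mathsf c^*(\phi)=\mathsf c^*((1+g)\phi)\Gamma_g$ and $\mathsf c(\psi)\Gamma_g=\Gamma_g\mathsf c((1+g)^*\psi)$ give
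\[
\partial\Gamma_g=\langle g\phi,\psi\rangle\Gamma_g-\mathsf c^*(g\phi)\Gamma_g\mathsf c(g^*\psi).
\]
Moreover, $\mathsf c^*(u)\Gamma_g\mathsf c(v)$ is the derivative of $\Gamma_g$ in the direction $\langle\cdot,v\rangle u$. Suppose that $\varpi$ represents $K'$, that $\|1+g\|<1$, and that $1+gK'$ is invertible. Then
\[
\varpi(\partial\Gamma_g)=\det(1+gK')\big\langle\big(1-gK'(1+gK')^{-1}\big)g\phi,\psi\big\rangle=\det(1+gK')\big\langle(1+gK')^{-1}g\phi,\psi\big\rangle.
\]
By continuity in $g$, it follows that $\varpi\circ(1+s\partial)$ represents $K'+s\langle\cdot,\psi\rangle\phi$.

Take a singular value decomposition $E=\sum_is_i\langle\cdot,\psi_i\rangle\phi_i$, with associated maps $\partial_i$ of norm at most $4$. The functional $\varpi_1=\varpi_0\circ\prod_i(1+s_i\partial_i)$ converges in norm and represents $K_0+E$. On functions of the configuration, $\varpi_1$ is a complex measure with the same generating functional as $\Pb_1$, so it equals $\Pb_1$.

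Now $\partial_{i_1}\cdots\partial_{i_j}\one_{\Phi\ge y}$ is a signed sum of $4^j$ operators $Y=Y_1\one_{\Phi\ge y}Y_2$, where $Y_1,Y_2$ are products of $2j$ creation or annihilation operators in total. Each factor adds or removes one point. Hence $Y=PYP$ with $P=\one_{\Phi\ge y-2\pi j}$, and $|\varpi_0(Y)|\le\varpi_0(P)$ by positivity. Summing over $i_1<\dots<i_j$ and $j\ge1$ proves the lemma.
\end{proof}

Fix $\delta\in(0,\frac12]$. For a large integer $n$, let $I_n=[n,(1+\delta)n]$ and $\Omega_n=I_n\cup(-I_n)$. For a configuration in the unfolded variable, define
\[
h(t):=\#\{\text{points in }(-t,t)\}-2t,\qquad\bar h_n:=\frac1{\delta n}\int_{I_n}h,\qquad\Phi_n:=\pi\sup_{t\in I_n}\pm\big(h(t)-\bar h_n\big),
\]
with a fixed sign. Then $\Phi_n$ depends only on the points in $\Omega_n$, and changes by at most $\pi$ when a point is added.

Let $K_n^0$ be the kernel equal to $\frac{\sin\pi(s-t)}{n\sin(\pi(s-t)/n)}$ if $s,t$ lie in the same component of $\Omega_n$, and to $0$ otherwise. The corresponding process $\Pb_0$ consists of the rescaled eigenangles, in an arc of length $2\pi\delta$, of two independent Haar distributed $n\times n$ unitary matrices.

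\begin{lemma}\label{lem:windows}
There is a constant $C_1$, independent of $\delta$, such that for all large $n$ and all $n'\ge2n$,
\[
\|\hK-K_n^0\|_1\le C_1\delta\ \text{ on }L^2(\Omega_n),\qquad\|\hK-K_n^0\oplus K_{n'}^0\|_1\le C_1\delta\ \text{ on }L^2(\Omega_n\cup\Omega_{n'}).
\]
\end{lemma}
\begin{proof}
Consider a block $I\times I'$ formed by two components. By Lemma \ref{lem:kernel}, the difference of the kernels is there a sum of boundedly many terms $\ee(s)^\epsilon k(s,t)\ee(t)^{-\epsilon'}$ with $|k|+|I||\partial_sk|\le C\delta(|I||I'|)^{-1/2}$. Write $k(s,t)=k(s_0,t)+\int_{s_0}^s\partial_sk$, with $s_0$ the left endpoint of $I$. This exhibits $k$ as a rank one operator plus a product of two Hilbert--Schmidt operators, and gives $\|k\|_1\le C\delta$.
\end{proof}

\subsection{The maximum for two independent unitary matrices}
Let $m_n:=\sqrt2\log n-\frac3{2\sqrt2}\log\log n$. In this subsection, constants may depend on $\delta$.

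\begin{proposition}\label{prop:cue}
For large $n$, the following hold under $\Pb_0$.
\begin{itemize}
\item[(i)] $\E_0e^{\lambda(\Phi_n-m_n)}\le C_\lambda$ for each $\lambda\in(0,\sqrt2)$.
\item[(ii)] The sequence $\Phi_n-m_n$ is tight.
\item[(iii)] For each $\varepsilon>0$ there is $z_0$ such that $\Pb_0(\Phi_n\ge m_n+(1-\varepsilon)z)\ge ce^{-\sqrt2z}$ for $z_0\le z\le\frac12\sqrt{\log n}$.
\end{itemize}
\end{proposition}

We use the model of Killip and Nenciu \cite{KN}, in the form used in \cite{CMN}. Let $\alpha_0,\alpha_1,\dots$ and $\eta$ be independent and rotation invariant, with $|\eta|=1$ and $|\alpha_k|^2$ distributed as $\mathrm{Beta}(1,k+1)$. For $|z|\le1$, put
\[
b_0=z,\qquad b_{k+1}=z\,\frac{b_k-\bar\alpha_k}{1-\alpha_kb_k},\qquad\MM_k(z)=\sum_{j<k}\arg(1-\alpha_jb_j).
\]
If $U_n$ is Haar distributed, the field $\im\Tr\log(1-zU_n)$ has the same law as $\MM_{n-1}(z)+\arg(1-\eta b_{n-1})$. By the mean value property, $\MM_k(z)$ is a martingale for $\mathcal F_k=\sigma(\alpha_0,\dots,\alpha_{k-1})$.

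\begin{lemma}\label{lem:mart}
For $|z|<1$, $\MM_k(z)$ converges in $L^2$ to a limit $\MM_\infty(z)$. This limit is a centered Gaussian field with covariance $-\frac12\log|1-z\bar z'|$. For each $\lambda\in\R$,
\begin{equation}\label{rest}
\E\big[e^{\lambda(\MM_\infty(z)-\MM_n(z))}\,\big|\,\mathcal F_n\big]\le C_\lambda\qquad\text{whenever }|z|\le1-\tfrac1n.
\end{equation}
\end{lemma}
The Gaussian limit is known, see \cite{CN}; the uniform bound \eqref{rest} is the point here.
\begin{proof}
Uniformly for $|\alpha_k|<1$ and $|b_k|\le1$,
\begin{gather}
|b_{k+1}|^2=|z|^2\big(|b_k|^2-2(1-|b_k|^2)\re(\alpha_kb_k)+\bigO(|\alpha_k|^2)\big),\label{bk}\\
\arg(1-\alpha_kb_k)=-\im(\alpha_kb_k)+\bigO(|\alpha_kb_k|^2).\nonumber
\end{gather}
Let $\tau_k\in[0,1]$ be nonincreasing, and put $Y_k=\lambda\MM_k+\tau_k|b_k|^2$. Since $1-|z|^2\ge1/n$,
\[
Y_{k+1}-Y_k\le-\frac{\tau_k}n|b_k|^2+\re(\gamma_k\alpha_kb_k)+C_\lambda(|b_k|^2+\tau_k)|\alpha_k|^2,
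\]
where $\gamma_k$ is $\mathcal F_k$-measurable and $|\gamma_k|\le|\lambda|+2$. The last two terms are bounded, $\E\alpha_k=0$ and $\E|\alpha_k|^2=\frac1{k+2}$. So there is $A_\lambda\ge1$, independent of the sequence $(\tau_k)$, such that
\[
\log\E[e^{Y_{k+1}-Y_k}\,|\,\mathcal F_k]\le-\frac{\tau_k}n|b_k|^2+\frac{A_\lambda}k(|b_k|^2+\tau_k).
\]
Choose $\tau_k=\min(1,A_\lambda n/k)$. The right-hand side is then at most $2A_\lambda\tau_k/k$, whose sum over $k\ge n$ is bounded independently of $n$. This proves \eqref{rest} with $\MM_l$ in place of $\MM_\infty$, uniformly in $l\ge n$. Convergence in $L^2$ follows, and Fatou's lemma gives \eqref{rest}.

By \eqref{bk}, $\E|b_{k+1}|^2\le|z|^2\E|b_k|^2+C/k$, so $b_k\to0$ in $L^2$. Thus $\MM_\infty$ is the limit in law of $-\im\sum_jz^j\Tr(U_n^j)/j$. The variables $\Tr(U_n^j)/\sqrt j$ have second moments at most $1$ and converge jointly to independent standard complex Gaussians \cite{DS}. This identifies the law of $\MM_\infty$.
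\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cue}]
From now on, $\MM_k$ denotes the sum of two independent copies of the martingale, and $\mathcal Z$ the corresponding sum of two copies of $\im\Tr\log(1-zU_n)$. Then \eqref{rest} still holds, $\MM_\infty$ has covariance $-\log|1-z\bar z'|$, and
\[
|\mathcal Z-\MM_n|\le2\pi,\qquad|\mathcal Z|\le\pi n,\qquad\MM_n(z)=\E[\MM_\infty(z)\,|\,\mathcal F_n]\quad(|z|<1).
\]
The function $t\mapsto\mathcal Z(e^{2\pi it/n})$ has slope $2\pi$ and jumps by $-\pi$ at each of the $2n$ eigenvalues. Let $\mathcal J$ be the arc $0\le t\le\delta n$, and let $\bar{\mathcal Z}$ be the mean of $\mathcal Z$ over $\mathcal J$. Then $\Phi_n$ has the law of $\sup_{\mathcal J}\mp(\mathcal Z-\bar{\mathcal Z})$. We treat $\sup_{\mathcal J}\mathcal Z-\bar{\mathcal Z}$; the other sign is identical.

\emph{Upper bound.} For $-1\le j\le\delta n+1$, let $\MM_k^{j}(r)$ be the mean of $\MM_k(re^{2\pi it/n})$ over $t\in[j,j+1]$. By the bound on the slope, $\sup_{\mathcal J}\mathcal Z\le\max_j\MM_n^j(1)+C$. The Gaussian vector $(\MM_\infty^j(r))_j$ satisfies the hypothesis of Lemma \ref{lem:gauss}, uniformly for $r\in[1-\frac1n,1)$. The function
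\[
\Psi(y)=\Big(\sum_je^{2(y_j-m_n)}\Big)^{\lambda/2}
\]
is convex. Conditional Jensen and Lemma \ref{lem:gauss}(i) therefore give $\E\Psi(\MM_n^j(r))\le C$. Letting $r\to1$, we get $\E e^{\lambda(\sup_{\mathcal J}\mathcal Z-m_n)}\le C$ for $0<\lambda<\sqrt2$. In the same way, all exponential moments of $\bar{\mathcal Z}$ are bounded, because the mean of $\MM_\infty(r\,\cdot)$ over $\mathcal J$ has bounded variance. H\"older's inequality gives (i).

\emph{Lower bound.} Let $z_j=(1-\frac1n)e^{2\pi ij/n}$ for $\frac{\delta n}3\le j\le\frac{2\delta n}3$. The complement of $\mathcal J$ has harmonic measure $\bigO(1/n)$ seen from $z_j$, and $|\mathcal Z|\le\pi n$. Hence $\MM_n(z_j)\le\sup_{\mathcal J}\mathcal Z+C$. Put
\[
\Xi:=\max_j\big(2\MM_\infty(z_j)-\MM_n(z_j)\big)-m_n.
\]
For $0<\lambda<\sqrt2$, the concavity of $x^{\lambda/2}$ and \eqref{rest} give
\[
\E[e^{\lambda\Xi}\,|\,\mathcal F_n]\le\Big(\sum_je^{2(\MM_n(z_j)-m_n)}\,\E\big[e^{4(\MM_\infty(z_j)-\MM_n(z_j))}\,\big|\,\mathcal F_n\big]\Big)^{\lambda/2}\le C\,\Psi(\MM_n(z_j)).
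\]
The vector $(\MM_\infty(z_j))_j$ also satisfies the hypothesis of Lemma \ref{lem:gauss}, so $\E e^{\lambda\Xi}\le C$ by Jensen's inequality as before. Since $2\MM_\infty=\MM_n+(2\MM_\infty-\MM_n)$, we obtain
\[
\sup_{\mathcal J}\mathcal Z-\bar{\mathcal Z}-m_n\ge2\big(\max_j\MM_\infty(z_j)-m_n\big)-\Xi',\qquad\Xi':=\Xi+\bar{\mathcal Z}+C,
\]
with $\E e^{\lambda\Xi'}\le C$ for all $\lambda\in(0,\sqrt2)$. Together with (i) and Lemma \ref{lem:gauss}(ii), this proves (ii).

By Lemma \ref{lem:gauss}(iii), the probability in (iii) is at least $ce^{-\sqrt2z}-\Pb(\Xi'>(1+\varepsilon)z)$. Choosing $\lambda$ with $\lambda(1+\varepsilon)>\sqrt2$ makes the second term negligible for large $z$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}
We use the unfolded variable, and put $n=\xi(R)\asymp R^{4/3}$. Let $f_*$ be the value of $f$ on $(-n,n)$. For large $L$, the function $f_L:=f-f_*\chi_L$ lies in $\mathcal V_{2M}$ and vanishes on $(-n,n)$. Proposition \ref{prop:det} therefore gives \eqref{main} for $f_L$, with an error $\bigO(n^{-1})$ that is uniform in $L$. It remains to let $L\to+\infty$.

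Let $k(s,t)$ be either $\Lambda(s,t)$ or $\log(1+|s-t|)$. For $|s|,|t|\ge n$,
\begin{equation}\label{Lambda}
|k(s,t)-\log t_\vee|\le C(t_\wedge/t_\vee)^{\frac14}-\log(1-t_\wedge/t_\vee),
\end{equation}
and for $k=\Lambda$ the last term can be omitted. The right-hand side is an integrable function of $\log|s|-\log|t|$. The measure $d\chi_L$ is odd, so it annihilates $\log t_\vee$, and it has density $\bigO(L^{-1})$ with respect to $dt/|t|$. Hence
\[
\iint k\,df_L\,df_L=\iint k\,df\,df+\bigO(L^{-1}).
\]
By Propositions \ref{prop:sine}(a) and \ref{prop:det} applied to $4f_L$, the random variables $\exp(\sum f_L(t)-\int f_L)$ are then bounded in $L^4(\Pb)$ as $L\to+\infty$, for both processes. By Lemma \ref{lem:cutoff}, they converge in probability to $\exp(\sum f(t)-\int f)$. So their expectations converge, and \eqref{main} follows. \qed

\subsection{Proof of Theorem \ref{thm:explicit}}
Insert \eqref{BW} with $t_j=\xi(x_j)$ into \eqref{main}. The terms $\log|t_j-t_k|$ cancel. Since $\sum u_j=0$, we have $-2\sum_{j<k}u_ju_k=\sum u_j^2$, so the coefficient of $\frac{u_j^2}{4\pi^2}$ is $\Lambda(x_j,x_j)+\log2\pi$. From $\xi'=\frac1\pi\im w$ and $w'=(3w^2-\rho)^{-1}$, we find that this equals $\log(4(\im w_j)^2|3w_j^2-\rho|)$. \qed

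\subsection{Proof of Theorem \ref{thm:global}}
Let $f_0,f_1\in\mathcal V_{2M}$, where $f_0$ is supported in a fixed interval $J_0=[-n_0,n_0]$, and $f_1$ is supported in $J=\{n\le|t|\le n'\}$ with $n\ge\max(n_0,n_1(2M))$. Put $g_i=e^{f_i}-1$, and let $\hK_{ij}$ be the blocks of $\hK$ on $L^2(J_0)\oplus L^2(J)$. Taking a Schur complement gives
\[
\frac{F[f_0+f_1]}{F[f_1]}=\det\big(1+g_0\hK_{00}-g_0\hK_{01}(1+g_1\hK_{11})^{-1}g_1\hK_{10}\big).
\]
By Lemma \ref{lem:kernel}, $\hK_{01}$ and $\hK_{10}$ have Hilbert--Schmidt norms $\bigO(n^{-1/8})$. With Proposition \ref{prop:det}, we get
\begin{equation}\label{schur}
F[f_0+f_1]/F[f_1]=F[f_0]+\bigO(n^{-\frac14}).
\end{equation}
Also $F[f_0]\asymp1$, by Jensen's inequality and the Fredholm determinant formula. For (b), take $f_1=f_L$ and let $L\to+\infty$ as in Section \ref{sec:proofmain}.

For (a), fix $n=n_0=n_1(2M)$, and let $f_0=f\one_{(-n,n)}$ and $f_1=f-f_0$. By \eqref{schur}, $F[f_1\pm f_0]\le CF[f_1]$. By Cauchy--Schwarz, $F[f_1+f_0]F[f_1-f_0]\ge F[f_1]^2$. So $\log F[f]=\log F[f_1]+\bigO(1)$. Propositions \ref{prop:sine}(a) and \ref{prop:det}, together with \eqref{Lambda}, give (a) for $f_1$. The kernel $\log\frac{1+|s|+|t|}{1+|s-t|}$ is bounded when one variable lies in $[-n,n]$, so (a) holds for $f$ as well. \qed

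\subsection{Proof of Theorem \ref{thm:rigidity}}
For the process $\xi(X)$ we have $N(x)-\mu_\rho(x)=h(\xi(x))+o(1)$ and $\log\xi(x)=\frac43\log x+\bigO(1)$. It therefore suffices to show that $\sup_{t\le\tau}(\pm\pi h(t))-m_\tau$ is tight as $\tau\to+\infty$, and that almost surely
\begin{equation}\label{goal}
\limsup_{t\to+\infty}\frac{\pm\pi h(t)-m_t}{\log\log t}=\frac1{\sqrt2}.
\end{equation}
We have $\sup_{I_n}(\pm\pi h)=\Phi_n\pm\pi\bar h_n$. Moreover $\bar h_n=\sum\phi(t)-\int\phi$, where $\phi$ is an even trapezoidal function with $|\phi'|=\frac1{\delta n}\one_{\Omega_n}$. Theorem \ref{thm:global}(a) thus gives
\begin{equation}\label{base}
\sup_n\E e^{\lambda\bar h_n}<\infty\qquad\text{for all }\lambda\in\R.
\end{equation}

\subsubsection*{Upper bounds}
Take $\delta=\frac12$. By Lemmas \ref{lem:fock} and \ref{lem:windows}, Proposition \ref{prop:cue}(i) also holds for $\xi(X)$. With \eqref{base} and H\"older's inequality, we get
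\begin{equation}\label{tail}
\Pb\Big(\sup_{I_n}(\pm\pi h)\ge m_n+z\Big)\le C_\lambda e^{-\lambda z},\qquad0<\lambda<\sqrt2.
\end{equation}
Let $k_0$ be a large integer and $k_{i+1}=\lfloor3k_i/2\rfloor$, so that the intervals $I_{k_i}$ cover $[k_0,+\infty)$. For $k_i\le\tau$ we have $m_\tau-m_{k_i}\ge\log(\tau/k_i)$. Summing \eqref{tail} over these $i$ gives $\Pb(\sup_{[k_0,\tau]}(\pm\pi h)\ge m_\tau+z)\le Ce^{-z}$, which is tightness from above. Next, apply \eqref{tail} with $n=k_i$, $z=\frac{1+\varepsilon}{\sqrt2}\log i$ and $\lambda(1+\varepsilon)>\sqrt2$. Since $\log\log k_i=\log i+\bigO(1)$, the Borel--Cantelli lemma gives the upper bound in \eqref{goal}.

\subsubsection*{Tightness from below}
Take $\delta=\frac12$ and $n=\lfloor\tau/2\rfloor$. Lemma \ref{lem:fock} applied to $-\Phi_n$ gives
\[
\Pb(\Phi_n\le m_n-z)\le\sum_{j\ge0}\frac{(2C_1)^j}{j!}\,\Pb_0(\Phi_n\le m_n-z+2\pi j).
\]
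By Proposition \ref{prop:cue}(ii), this tends to $0$ as $z\to+\infty$, uniformly in $n$. Together with \eqref{base}, this completes the proof that \eqref{tight} is tight.

\subsubsection*{Lower bound in \eqref{goal}}
Fix small $\varepsilon,\delta>0$. For large $k$, put $p_k(y):=\Pb_0(\Phi_{2^k}\ge m_{2^k}+y)$ and $z_k:=\frac1{\sqrt2}\log k$. By Proposition \ref{prop:cue}(iii), $p_k((1-\varepsilon)z_k)\ge c/k$. Let $y_k$ maximize $e^{2\sqrt2y}p_k(y)$ over $y\le(1-\varepsilon)z_k$; a maximizer exists by upper semicontinuity. Then
\begin{equation}\label{regular}
p_k(y_k)\ge c/k,\qquad p_k(y_k-s)\le e^{2\sqrt2s}p_k(y_k)\quad\text{for all }s\ge0.
\end{equation}
By Proposition \ref{prop:cue}(i) with $\lambda=\sqrt2(1-\varepsilon)$, we also have
\[
Ce^{\sqrt2(1+\varepsilon)y_k}\ge e^{2\sqrt2y_k}p_k(y_k)\ge ce^{\sqrt2(1-2\varepsilon)z_k},
\]
so $y_k\ge(1-3\varepsilon)z_k-C$.

Consider the events $\mathcal A_k=\{\Phi_{2^k}-m_{2^k}-y_k\ge0\}$ for the process $\xi(X)$. Apply Lemmas \ref{lem:fock} and \ref{lem:windows} to $\Phi_{2^k}-m_{2^k}-y_k$, and to the minimum of two such functions with indices $k\ne l$. In the second case the two windows are independent under $\Pb_0$. By \eqref{regular},
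\[
\Pb(\mathcal A_k)=p_k(y_k)\,(1+\bigO(\delta)),\qquad\Pb(\mathcal A_k\cap\mathcal A_l)=p_k(y_k)\,p_l(y_l)\,(1+\bigO(\delta)).
\]
Both relative errors are at most $\exp(4C_1e^{8\sqrt2\pi}\delta)-1$, so the implied constants do not depend on $\delta$ or $\varepsilon$. Since $\sum_kp_k(y_k)=\infty$, the Kochen--Stone lemma \cite{KS} shows that infinitely many $\mathcal A_k$ occur with probability $1-\bigO(\delta)$.

By \eqref{base} and Borel--Cantelli, $\bar h_{2^k}=o(\log k)$ almost surely. Hence the left-hand side of \eqref{goal} is at least $(1-3\varepsilon)/\sqrt2$ with probability $1-\bigO(\delta)$. Letting $\delta\to0$ and then $\varepsilon\to0$ finishes the proof. \qed

\appendix
\section{Log-correlated Gaussian vectors}

We collect here the known Gaussian estimates used in Section \ref{sec:cue}.

\begin{lemma}\label{lem:gauss}
Let $(Y_j)$ be a centered Gaussian vector indexed by between $c_0n$ and $n$ consecutive integers, with
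\[
\Big|\operatorname{Cov}(Y_j,Y_l)-\log\frac n{1+|j-l|}\Big|\le C_0.
\]
For large $n$, the following hold with constants depending only on $c_0$, $C_0$ and $\lambda$.
\begin{itemize}
\item[(i)] $\E\big(\sum_je^{2(Y_j-m_n)}\big)^{\lambda/2}\le C$ for $0<\lambda<\sqrt2$.
\item[(ii)] $\max_jY_j-m_n$ is tight.
\item[(iii)] $\Pb(\max_jY_j\ge m_n+z)\ge ce^{-\sqrt2z}$ for $1\le z\le\frac12\sqrt{\log n}$.
\end{itemize}
\end{lemma}
\begin{proof}
Parts (ii) and (iii) are Theorem 1.2 and Lemma 2.2 of Ding, Roy and Zeitouni \cite{DRZ}, in dimension one.

For (i), let $(\mathcal R_j)$ be the leaves of a binary branching random walk of depth $\lceil\log_2n\rceil$, with centered Gaussian steps of variance $\log2$. By Madaule \cite[Proposition 2.1]{Madaule} with $\beta=\sqrt2$,
\[
\Pb\Big(\sum_je^{2(\mathcal R_j-m_n)}\ge e^{\sqrt2x}\Big)\le C(1+x)e^{-x},\qquad x\ge1.
\]
So (i) holds for $\mathcal R$. Add to all the $Y_j$ one independent Gaussian variable with a large fixed variance. The resulting covariances dominate those of $\mathcal R$, and the variances differ by $\bigO(1)$. Kahane's convexity inequality \cite{Kahane}, applied to the concave function $x^{\lambda/2}$, then gives (i) for $Y$.
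\end{proof}

\end{document}
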